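\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\URB{U_{\mathrm{RB}}}
\def\Sp{\mathop{\mathrm{Sp}}\nolimits}
\def\Dom{\mathop{\mathrm{Dom}}\nolimits}
\def\Ker{\mathop{\mathrm{Ker}}\nolimits}
\def\Img{\mathop{\mathrm{Im}}\nolimits}
\def\gr{\mathop{\mathrm{gr}}\nolimits}
\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\eps{\varepsilon}
\def\sltwo{\mathfrak{sl}_2}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}

\title{On embedding of Lie Rota---Baxter algebras into associative ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the problem of embedding a Lie algebra with a Rota---Baxter operator
into an associative algebra with such an operator.
The ordinary universal enveloping algebra embeds into the Rota---Baxter envelope
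if and only if the operator has no resonances, and then the
Poincar\'e---Birkhoff---Witt theorem holds.
Resonances may destroy the embedding: a simple Lie algebra with the standard
$r$-matrix has zero envelope.
For every rational weight, the embeddability of finite-dimensional
Lie Rota---Baxter algebras over $\mathbb Q$ is algorithmically undecidable.
\end{abstract}

\maketitle

\section{Introduction}

A linear map $R$ on an algebra is called a Rota---Baxter operator of weight $\lambda$ if
\[
R(x)R(y)=R(R(x)y+xR(y)+\lambda xy)
\]
for all $x$ and $y$. The identity has two independent origins.
For associative algebras, it was found by G.~Baxter \cite{Baxter} in 1960.
For Lie algebras, it is the operator form of the classical Yang---Baxter equation,
studied in the 1980s by A.~A.~Belavin and V.~G.~Drinfeld \cite{BD} and by
M.~A.~Semenov-Tian-Shansky \cite{STS}.

M.~Aguiar \cite{Aguiar} and K.~Ebrahimi-Fard \cite{Fard} observed that
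a Rota---Baxter operator splits the product into dendriform operations.
This raised a series of embedding problems.
After partial results in \cite{FardGuo, ChenMo},
V.~Gubarev and P.~Kolesnikov \cite{GK} embedded the dendriform di- and trialgebras
of an arbitrary variety into Rota---Baxter algebras of that variety.
The next step was the passage from the Lie variety to the associative one.
Embedding and Poincar\'e---Birkhoff---Witt (PBW) theorems for pre-Lie and
post-Lie algebras were obtained by V.~Gubarev \cite{GubPBW},
V.~Dotsenko and P.~Tamaroff \cite{DT}, and V.~Dotsenko \cite{Dots}.

The same passage for Rota---Baxter algebras themselves remained to be understood.
A Rota---Baxter operator on an associative algebra $B$ is also one on the
commutator algebra $B^{(-)}$. Let us call a Lie Rota---Baxter algebra $L$
{\em special\/} if it embeds into some $B^{(-)}$ as a Rota---Baxter algebra,
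and denote by $\URB(L)$ its universal enveloping associative Rota---Baxter algebra.
V.~Gubarev \cite[Problem~2 of the arXiv version]{GubPBW} asked for a proof that every $L$
is special, and for a construction of $\URB(L)$.
He did both when $L$ is a free module over the polynomials in $R$, and noted that
the two varieties do not form a PBW-pair.
A positive solution was announced in the preprint \cite{ZGGP}.
In 2026, V.~Gubarev \cite{GubAdo} found finite-dimensional pre-Lie and post-Lie
algebras that embed into no finite-dimensional dendriform di- or trialgebra, respectively.

In this paper, we answer the embedding problem.
A restriction on $R$ is unavoidable, as one can see in dimension two.
Let $[h,e]=e$, $R(h)=-h$, $R(e)=0$, $\lambda=2$. In any associative envelope,
\[
h^2=R(h)R(h)=R(-h^2-h^2+2h^2)=0,
\]
and therefore $e=(\ad h)^3e=0$.
(Arguments of this kind are applied to finite-dimensional envelopes in \cite{GubAdo}.)

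Our first main result, Theorem~\ref{thm:PBW}, finds all sources of such relations.
The algebra $U(L)$ embeds into $\URB(L)$ if and only if $R$ is {\em nonresonant}.
This is an explicit condition on the eigenvalues and Jordan blocks of $R$,
and it does not involve the bracket. In this case $\URB(L)$ is the free product of
$U(L)$ and a free algebra, and its associated graded algebra does not depend on the bracket.
The dimension of $L$ is arbitrary, and so is the field if $\lambda\ne0$.
The proof rests on an extension theorem for partially defined Rota---Baxter
operators (Theorem~\ref{thm:Extension}).

Next, we show that resonances occur in the most classical examples.
A resonance of eigenvalues on a simple Lie algebra forces $\URB(L)=0$
(Theorem~\ref{thm:Simple}), and the standard $r$-matrix has such a resonance.

A resonant algebra may nevertheless be special.
Our second main result, Theorem~\ref{thm:Undecidable}, shows that there is no effective
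criterion for this. For each rational $\lambda$, no algorithm decides from the structure constants
whether a {\em finite-dimensional\/} Lie Rota---Baxter algebra over $\mathbb Q$ is special.

\section{Partial Rota---Baxter operators}

We fix a field $\Bbbk$ and a weight $\lambda\in\Bbbk$.
{\em If $\lambda=0$, we assume that $\mathrm{char}\,\Bbbk=0$.}
Associative algebras need not have a unit, and $A^1=\Bbbk\oplus A$.
The enveloping algebra $U(L)$, the symmetric algebra $S(V)$, the free algebra
$\Bbbk\langle T\rangle$, and the free product $*$ are all taken without unit.

Put $D=\Bbbk[\eps]/(\eps^2-\lambda\eps)$ and $V_D=V\otimes D=V\oplus\eps V$.
A {\em relation\/} on a linear space $V$ is a $\Bbbk$-subspace $\Gamma\subseteq V_D$.
The {\em graph\/} of a linear map $R$ is the relation $\{R(v)+\eps v\}$.
It is well known (cf.~\cite{STS}) and immediate that
$R$ is a Rota---Baxter operator on an algebra $A$ if and only if its graph is a
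$\Bbbk$-subalgebra of $A_D$.
A relation $\Gamma$ with $\Gamma\cap V=0$ is the graph of a map defined on the subspace
\[
\Dom\Gamma=\{v\in V\mid v'+\eps v\in\Gamma\mbox{ for some }v'\in V\}.
\]

Let $C(\Gamma)$ and $C^+(\Gamma)$ be the images of $\Gamma$ in $V$ under the
substitutions $\eps\mapsto0$ and $\eps\mapsto\lambda$, respectively. Put
$K(\Gamma)=\{v\in V\mid \eps v\in\Gamma\}$ and
\[
Z(\Gamma)=\begin{cases}
C(\Gamma), & \lambda\ne0,\\
\{v\in V\mid v+\eps c\in\Gamma\mbox{ for some }c\in C(\Gamma)\}, & \lambda=0.
\end{cases}
\]
Let $\bar\Bbbk$ be the algebraic closure of $\Bbbk$. The set
\[
\mathbb G=\{1+\mu\eps\mid \mu\in\bar\Bbbk,\ 1+\lambda\mu\ne0\}
\]
is a group under multiplication. It is isomorphic to $\bar\Bbbk^*$ via $\eps\mapsto\lambda$
if $\lambda\ne0$, and to $(\bar\Bbbk,+)$ if $\lambda=0$.

\begin{defn}
A relation $\Gamma$ is {\em tame\/} if $K(\Gamma)\cap Z(\Gamma)=0$.
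Its {\em spectrum\/} $\Sp\Gamma$ is the set of all $g\in\mathbb G$ such that
$gv\in\Gamma\otimes\bar\Bbbk$ for some nonzero $v\in V\otimes\bar\Bbbk$.
\end{defn}

Note that $1\notin\Sp\Gamma$ if and only if $\Gamma\cap V=0$.
Subrelations and direct sums of tame relations are tame.
The spectrum is monotone in $\Gamma$, and the spectrum of a direct sum is the union of the spectra.
All these notions are compatible with extension of scalars, so we may assume
$\Bbbk=\bar\Bbbk$ when computing spectra.

\begin{exmp}\label{exmp:Graph}
If $\Gamma$ is the graph of $R:V\to V$, then $C=\Img R$, $C^+=\Img(R+\lambda)$, and $K=\Ker R$.
For $\lambda=0$ we have $Z=\Img R^2$.
The spectrum consists of the elements $1+a^{-1}\eps$, where $a$ runs over the eigenvalues of $R$
different from $0$ and $-\lambda$.
\end{exmp}

Given relations $\Gamma_i$ on $V_i$, let $\Gamma_1\boxtimes\Gamma_2$ be the $\Bbbk$-span of all
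$\gamma_1\otimes_D\gamma_2$, $\gamma_i\in\Gamma_i$. This is a relation on $V_1\otimes V_2$.
In the same way, the products of $m$ elements of $\Gamma$ span a relation $S^m\Gamma$ on $S^m(V)$.

Write $C_i$, $C_i^+$, $K_i$, $Z_i$ for the spaces attached to $\Gamma_i$.
Choose linear maps $d_i:C_i\to V_i$ with
$\Gamma_i=(1+\eps d_i)C_i\oplus\eps K_i$. Then
\[
\Gamma_1\boxtimes\Gamma_2=(1+\eps d)C\oplus\eps K,\quad
d=d_1\otimes1+1\otimes d_2+\lambda d_1\otimes d_2,
\]
and the spaces attached to $\Gamma_1\boxtimes\Gamma_2$ are
\begin{equation}\label{eq:Tensor}
C=C_1\otimes C_2,\quad C^+=C_1^+\otimes C_2^+,\quad
K=K_1\otimes C_2^++C_1^+\otimes K_2 .
\end{equation}

\begin{lem}\label{lem:Product}
If $\Gamma_1$ and $\Gamma_2$ are tame, then $\Gamma_1\boxtimes\Gamma_2$ is tame and its
spectrum lies in $\Sp\Gamma_1\cdot\Sp\Gamma_2$.
If $\Gamma$ is tame, then $S^m\Gamma$ is tame and its spectrum consists of products of $m$
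elements of $\Sp\Gamma$.
\end{lem}

\begin{proof}
We claim that $Z=Z(\Gamma_1\boxtimes\Gamma_2)$ lies in $Z_1\otimes Z_2$.
This is clear for $\lambda\ne0$. For $\lambda=0$, we have $C_i^+=C_i$,
$Z_i=d_i^{-1}(C_i+K_i)$, and $Z=d^{-1}(C+K)$.
Let $\tau\in Z$. The projection of the first tensor factor onto $V_1/(C_1+K_1)$
kills both $C+K$ and $(1\otimes d_2)\tau$, hence it kills $(d_1\otimes1)\tau$.
So $\tau\in Z_1\otimes C_2$. By symmetry $\tau\in C_1\otimes Z_2$, and the claim follows.

The projection onto $V_1/K_1\otimes V_2/K_2$ kills $K$ and is injective on $Z_1\otimes Z_2$.
This proves tameness.

Suppose $(1+\mu\eps)\tau\in\Gamma_1\boxtimes\Gamma_2$, where $1+\mu\eps\in\mathbb G$ and $\tau\ne0$.
Then $\tau\in Z$ and $d\tau-\mu\tau\in K$.
Let $W_i\subseteq Z_i$ be the smallest subspaces with $\tau\in W_1\otimes W_2$.
They are finite-dimensional. We work modulo $K_i$ and regard $W_i$ as a subspace of $V_i/K_i$.
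Let us show that $d_iW_i\subseteq W_i$.
If $\lambda=0$, the equality $d\tau=\mu\tau$ gives $(d_1\otimes1)\tau\in W_1\otimes V_2/K_2$.
By minimality, $d_1W_1\subseteq W_1$, and similarly for $W_2$.
If $\lambda\ne0$, put $\theta_i=1+\lambda d_i$. Then
$(\theta_1\otimes\theta_2)\tau=(1+\lambda\mu)\tau$.
By minimality $W_i\subseteq\theta_iW_i$, and comparing dimensions we get equality.

Now triangularize $d_i$ on $W_i$. We obtain
$1+\mu\eps=(1+\mu_1\eps)(1+\mu_2\eps)$, where $d_iw_i\equiv\mu_iw_i \pmod{K_i}$ for some
nonzero $w_i\in W_i$. Both factors are invertible and $(1+\mu_i\eps)w_i\in\Gamma_i$,
so $1+\mu_i\eps\in\Sp\Gamma_i$.

For $\lambda=0$, symmetrization embeds $S^m\Gamma$ into $\Gamma^{\boxtimes m}$,
and the second statement follows from the first.
For $\lambda\ne0$, let $C$, $C^+$, $K$, $\theta$ be attached to $\Gamma$ as above.
Then $C(S^m\Gamma)=S^m(C)$ and $K(S^m\Gamma)=K\cdot S^{m-1}(C^+)$,
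so the projection onto $S^m(V/K)$ proves tameness.
If $(1+\mu\eps)\tau\in S^m\Gamma$, then $S^m(\theta)\tau=(1+\lambda\mu)\tau$ in $S^m(V/K)$.
As before, the smallest subspace $W$ with $\tau\in S^m(W)$ satisfies $\theta W=W$,
and we triangularize $\theta$ on~$W$.
\end{proof}

Let $A$ be an associative algebra, $\Gamma$ a $\Bbbk$-subalgebra of $A_D$, and $a\in A$.
We adjoin a new variable $t$ which is to become $R(a)$. Put $A'=A*\Bbbk\langle t\rangle$,
and let $\Gamma'\subseteq A'_D$ be the subalgebra generated by $\Gamma$ and $t+\eps a$.

We compare $\Gamma'$ with the subalgebra $\Gamma_0$ generated by $\Gamma$ and $t$.
The space $A'$ is a direct sum indexed by the nonempty words in the letters $t$ and $A$
without two adjacent letters $A$. A word with $j\ge1$ letters $A$ contributes $A^{\otimes j}$,
and the word $t^n$ contributes $\Bbbk t^n$.
Accordingly, $\Gamma_0$ is the direct sum of the relations $\Gamma^{\boxtimes j}$ and $\Bbbk t^n$.
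We have $\Gamma'=\sigma(\Gamma_0)$, where $\sigma$ is the $D$-linear automorphism of $A'_D$
which fixes $A$ and sends $t$ to $t+\eps a$.
If $\sigma^+$ is the automorphism $t\mapsto t+\lambda a$ of $A'$, then
\begin{equation}\label{eq:Adjoin}
C(\Gamma')=C(\Gamma_0),\quad C^+(\Gamma')=\sigma^+C^+(\Gamma_0),\quad
K(\Gamma')=\sigma^+K(\Gamma_0).
\end{equation}

\begin{lem}\label{lem:Adjoin}
Let $\Sigma\subset\mathbb G$ be a subsemigroup, possibly empty, with $1\notin\Sigma$.
Suppose $\Gamma$ is tame, $\Sp\Gamma\subseteq\Sigma$, and $a\notin\Dom\Gamma$.
Then $\Gamma'$ is tame and $\Sp\Gamma'\subseteq\Sigma$.
\end{lem}

\begin{proof}
Grade $A'$ by the degree in $t$, and write $v_n$ for the component of degree $n$ of~$v$.
The relation $\Gamma_0$ is graded, and it is tame by Lemma~\ref{lem:Product}.
The maps $\sigma$ and $\sigma^+$ do not change top components.

Suppose $0\ne v\in K(\Gamma')\cap Z(\Gamma')$ has degree $n$.
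By \eqref{eq:Adjoin}, $v_n\in K(\Gamma_0)\cap C(\Gamma_0)$, which is impossible for $\lambda\ne0$.
For $\lambda=0$, take $c\in C(\Gamma_0)$ with $v+\eps c\in\Gamma'$.
Then $\sigma^{-1}(v+\eps c)=v+\eps(c-\partial v)\in\Gamma_0$, where the derivation
$\partial$ is given by $\partial t=a$, $\partial A=0$.
Since $\partial$ lowers the degree, $v_n+\eps c_n\in\Gamma_0$.
Thus $v_n\in K(\Gamma_0)\cap Z(\Gamma_0)$, which is again impossible. So $\Gamma'$ is tame.

Suppose $gv=\sigma(\gamma)$, where $\gamma\in\Gamma_0$, $g\in\mathbb G\setminus\Sigma$,
and $0\ne v\in A'$ has degree $n$. Then $gv_n=\gamma_n\in\Gamma_0$.
By Lemma~\ref{lem:Product}, $\Sp\Gamma^{\boxtimes j}\subseteq\Sigma$,
so all components of $v_n$ in the summands $A^{\otimes j}$ vanish.
Hence $n\ge1$, $g=1$, and we may assume $v_n=\gamma_n=t^n$. In degree $n-1$ we get
\[
v_{n-1}=\eps\sum_{i=0}^{n-1}t^iat^{n-1-i}+\gamma_{n-1}.
\]
Projection onto the summand $At^{n-1}$ gives $b=\eps a+\gamma'$ with $b\in A$, $\gamma'\in\Gamma$.
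This means $a\in\Dom\Gamma$, a contradiction.
\end{proof}

Denote by $\URB(A,\Gamma)$ the universal associative Rota---Baxter algebra with a homomorphism
from $A$ which maps $\Gamma$ into the graph of the operator.

\begin{thm}\label{thm:Extension}
Let $\Gamma\subseteq A_D$ be a tame subalgebra such that the semigroup generated by
$\Sp\Gamma$ does not contain $1$. Then $\URB(A,\Gamma)=A*\Bbbk\langle T\rangle$ for some set $T$.
In particular, the partial operator with graph $\Gamma$ extends to a Rota---Baxter operator
on an algebra containing~$A$.
\end{thm}

\begin{proof}
Well-order a basis of $A$ and go through it. Whenever the current element $a$ is outside
the current domain, adjoin a variable $t$ as above. At limit steps take unions.
By Lemma~\ref{lem:Adjoin}, the relation stays tame and its spectrum stays in the semigroup
generated by $\Sp\Gamma$; both properties pass to unions of chains.
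We arrive at an algebra $A_1\supseteq A$ with a relation whose domain contains $A$.
Repeat the procedure for $A_1$, and so on.

The union $B=\bigcup_n A_n$ has the form $A*\Bbbk\langle T\rangle$.
It carries a subalgebra $\Gamma_B\subseteq B_D$ with $\Gamma_B\cap B=0$ and $\Dom\Gamma_B=B$,
that is, a Rota---Baxter operator.

Let $\psi:A\to B'$ be a homomorphism into a Rota---Baxter algebra which maps $\Gamma$ into the graph.
The recursive rule $\psi(t)=R(\psi(a))$ is forced, and it extends $\psi$ to $B$.
The extension commutes with the operators, because $\Gamma_B$ is generated by $\Gamma$ and the
elements $t+\eps a$.
\end{proof}

\section{The Poincar\'e---Birkhoff---Witt theorem}

Let $L$ be a Lie algebra with a Rota---Baxter operator $R$ of weight $\lambda$.

\begin{defn}
The operator $R$ is {\em nonresonant\/} if the following two conditions hold.
\begin{itemize}
\item[(N1)] There are no eigenvalues $a_1,\dots,a_m\notin\{0,-\lambda\}$ of $R$ on $L\otimes\bar\Bbbk$
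($m\ge1$, repetitions are allowed) such that
\[
\prod_{i=1}^m\Big(1+\frac{\lambda}{a_i}\Big)=1\quad(\lambda\ne0),\qquad
\sum_{i=1}^m\frac1{a_i}=0\quad(\lambda=0).
\]
\item[(N2)] If $\lambda\ne0$, then at least one of the spaces $\Ker R\cap\Img R$ and
$\Ker(R+\lambda)\cap\Img(R+\lambda)$ is zero. If $\lambda=0$, then $\Ker R\cap\Img R^2=0$.
\end{itemize}
\end{defn}

We will pass from $S(L)$ to $U(L)$ by means of filtrations.
Let $A$ be an algebra with an exhaustive filtration $0=F_0\subseteq F_1\subseteq\cdots$.
All subspaces of $A$ and $A_D$ carry the induced filtrations.
We say that a relation $\Gamma$ on $A$ {\em lifts\/} a graded relation $\bar\Gamma$ on $\gr A$ if
\[
\bar\Gamma\subseteq\gr\Gamma\quad\mbox{and}\quad
\gr X(\Gamma)=X(\bar\Gamma)\ \mbox{ for }X=C,\ C^+,\ K,\ C^++K.
\]

\begin{lem}\label{lem:Lift}
If $\Gamma$ lifts $\bar\Gamma$, then $\gr\Gamma=\bar\Gamma$.
Moreover, there is a linear isomorphism $\gr A\to A$ which splits the filtration and maps
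$C^+(\bar\Gamma)$ and $K(\bar\Gamma)$ onto $C^+(\Gamma)$ and $K(\Gamma)$, respectively.
\end{lem}

\begin{proof}
Let $\gamma=c+\eps v\in\Gamma$ have degree at most $m$, and $c\ne0$.
The leading term of $c$ lies in $C(\bar\Gamma)$, so it comes from a homogeneous element of
$\bar\Gamma\subseteq\gr\Gamma$. Subtracting a lift of this element from $\gamma$, we lower the degree of $c$.
After several steps we reach an element of $\eps K(\Gamma)$, whose component of degree $m$ lies in
$\eps K(\bar\Gamma)\subseteq\bar\Gamma$. Hence the component of degree $m$ of $\gamma$ lies in $\bar\Gamma$.

Since $\gr(C^++K)=\gr C^++\gr K$, we have
$(C^++K)\cap F_m=C^+\cap F_m+K\cap F_m$ for all $m$.
Apply this to the difference of two elements of $C^+$ and $K$ with the same leading term.
We get $\gr(C^+\cap K)=\gr C^+\cap\gr K$.
Thus a homogeneous basis adapted to $\gr C^+$ and $\gr K$ lifts to a basis adapted to $C^+$ and $K$.
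\end{proof}

Let $\Gamma\subseteq L_D$ be the graph of $R$, and let $\Gamma_U$ be the subalgebra of $U(L)_D$
generated by $\Gamma$. Clearly, $\URB(L)=\URB(U(L),\Gamma_U)$.
Denote by $L^{\mathrm{ab}}$ the space $L$ with zero bracket and the same operator.
The corresponding subalgebra of $S(L)_D$ is $\Gamma_S=\bigoplus_{m\ge1}S^m\Gamma$.

\begin{lem}\label{lem:Envelope}
The relation $\Gamma_U$ lifts $\Gamma_S$. If $\Gamma$ is tame, then so is $\Gamma_U$,
and $\Sp\Gamma_U$ lies in the semigroup generated by $\Sp\Gamma$.
\end{lem}

\begin{proof}
Let $C$, $C^+$, $K$ be attached to $\Gamma$. Since $\Gamma$ is a Lie subalgebra of $L_D$,
the spaces $C$ and $C^+$ are subalgebras of $L$, $[C^+,K]\subseteq K$,
and $\eps K$ is an ideal of $\Gamma$ with quotient $C$.
The algebra $\Gamma_U$ is the image of $U(\Gamma)$, and the kernel of $U(\Gamma)\to U(C)$ is
$(\eps K)U(\Gamma)^1$. Therefore,
\[
C(\Gamma_U)=U(C),\quad C^+(\Gamma_U)=U(C^+),\quad K(\Gamma_U)=K\cdot U(C^+)^1,
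\]
and the same formulas with $S$ in place of $U$ hold for $\Gamma_S$.

Choose an ordered basis of $L$ which begins with a basis $Y$ of a complement to $K\cap C^+$ in $K$,
continues with a basis $Y'$ of $K\cap C^+$, and then completes $Y'$ to a basis of $C^+$.
As $K\cap C^+$ is an ideal of $C^+$, the space $K\cdot U(C^+)^1$ is spanned by ordered monomials of two kinds:
an element of $Y$ times a (possibly empty) monomial in $C^+$, and a monomial in $C^+$ which starts with an element of $Y'$.
So $C^+(\Gamma_U)$, $K(\Gamma_U)$, and their sum are spanned by the same ordered monomials as
their counterparts in $S(L)$. Also, $\gr U(C)=S(C)$ and $\Gamma_S\subseteq\gr\Gamma_U$.
This proves the first statement.

Let $\Gamma$ be tame. By Lemma~\ref{lem:Lift}, $\gr\Gamma_U=\Gamma_S$.
Taking leading terms, we get $\Sp\Gamma_U\subseteq\Sp\Gamma_S$, and Lemma~\ref{lem:Product} gives
the statement on the spectrum. That lemma also shows that $\Gamma_S$ is tame.
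It remains to check that the leading term of every $v\in Z(\Gamma_U)$ lies in $Z(\Gamma_S)$.
For $\lambda\ne0$ this is already proved.
For $\lambda=0$, choose $c\in C(\Gamma_U)$ of least degree with $v+\eps c\in\Gamma_U$.
If $\deg c>\deg v$, then the leading term of $c$ lies in $C(\Gamma_S)\cap K(\Gamma_S)$.
By Lemma~\ref{lem:Lift} it lifts to $C(\Gamma_U)\cap K(\Gamma_U)$ (recall that $C=C^+$ here),
and subtracting the lift lowers $\deg c$.
So $\deg c\le\deg v$, and we take the leading term of $v+\eps c$.
\end{proof}

The algebra $\URB(L)$ has a natural filtration. Its $m$th term is spanned by the expressions
obtained from at most $m$ elements of $L$ by means of the product and the operator.

\begin{thm}\label{thm:PBW}
For a Lie Rota---Baxter algebra $L$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is nonresonant;
\item the canonical homomorphism $U(L)\to\URB(L)$ is injective;
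\item it extends to an isomorphism $U(L)*\Bbbk\langle T\rangle\simeq\URB(L)$ for some set $T$.
\end{enumerate}
If they hold, then $L$ is special and $\gr\URB(L)\simeq\URB(L^{\mathrm{ab}})$ as Rota---Baxter algebras.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(3).
The substitution $R\mapsto-R-\lambda$ preserves the Rota---Baxter identity, the filtered algebra $\URB(L)$,
and condition (N1). For $\lambda\ne0$ it interchanges the two spaces in (N2).
By Example~\ref{exmp:Graph}, we may therefore assume that $\Gamma$ is tame.
Condition (N1) says that the semigroup generated by $\Sp\Gamma$ does not contain~$1$.
Now apply Lemma~\ref{lem:Envelope} and Theorem~\ref{thm:Extension}.

(3)$\Rightarrow$(2) is obvious.

(2)$\Rightarrow$(1).
The envelopes commute with extension of scalars, so let $\Bbbk=\bar\Bbbk$.
Every element of $\Gamma_U\cap U(L)$ vanishes in $\URB(L)$.
Since $U(L)$ has no zero divisors, it is enough to find, for a resonant $R$,
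a product of nonzero elements of $L$ lying in $\Gamma_U$.

If (N1) fails, there are nonzero $x_i\in L$ and $g_i\in\mathbb G$ with
$g_ix_i\in\Gamma$ and $g_1\cdots g_m=1$. Then $x_1\cdots x_m\in\Gamma_U$.

Suppose (N2) fails and $\lambda\ne0$. Identify $U(L)_D$ with $U(L)\times U(L)$ via
$\eps\mapsto(0,\lambda)$. Take nonzero $x\in\Ker R\cap\Img R$ and $y\in\Ker(R+\lambda)\cap\Img(R+\lambda)$.
Then $\Gamma$ contains $(0,x)$, $(x,x')$, $(y,0)$, $(y',y)$ for some $x',y'\in L$, and
\[
xy=(x,x')(y,0)+(0,x)(y',y)\in\Gamma_U.
\]

Suppose (N2) fails and $\lambda=0$. Take $x\ne0$ with $R(x)=0$, $x=R(y)$, $y=R(z)$. Then
\[
x^2=(x+\eps y)^2-\eps x\,(y+\eps z)-(y+\eps z)\,\eps x\in\Gamma_U.
\]

It remains to compute $\gr\URB(L)$, again for tame $\Gamma$.
Run the construction of Theorem~\ref{thm:Extension} for $(S(L),\Gamma_S)$, using only homogeneous
elements $\bar a$ and setting $\deg t=\deg\bar a$.
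In parallel, extend $(U(L),\Gamma_U)$ by the same variables, using elements $a$ with leading terms $\bar a$.
Denote the current pairs by $(\bar A,\bar\Lambda)$ and $(A,\Lambda)$, so that $\gr A=\bar A$.

We claim that $\Lambda$ always lifts $\bar\Lambda$.
Initially this is Lemma~\ref{lem:Envelope}, and the property passes to unions of chains.
Consider one step. The subalgebra $\gr\Lambda'$ contains the generators of $\bar\Lambda'$.
By \eqref{eq:Tensor} and the splitting from Lemma~\ref{lem:Lift},
we have $\gr X(\Lambda_0)=X(\bar\Lambda_0)$ for each of the four spaces $X$.
The automorphism $\sigma^+$ and its inverse preserve the filtration, and $\sigma^+$ induces
the automorphism $t\mapsto t+\lambda\bar a$ of $\gr A'$.
Now \eqref{eq:Adjoin} proves the claim.

At the end we obtain a pair $(B,\Lambda)$ such that $\gr B=\URB(L^{\mathrm{ab}})$ and,
by Lemma~\ref{lem:Lift}, $\gr\Lambda$ is the graph of the operator on $\gr B$.
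Hence $\deg v'\le\deg v$ for every $v'+\eps v\in\Lambda$, and induction on the degree gives $\Dom\Lambda=B$.
So $\Lambda$ is the graph of a Rota---Baxter operator which preserves the filtration
and induces the operator of $\gr B$.
As in Theorem~\ref{thm:Extension}, $B=\URB(L)$.
Finally, our filtration is the natural one. It contains the natural one because $R$ preserves it,
and the opposite inclusion follows by induction from $t=R(a)$.
\end{proof}

\begin{cor}\label{cor:Split}
A Lie Rota---Baxter algebra is special if $R$ has no eigenvalues over $\bar\Bbbk$, or if $R^2=-\lambda R$.
In particular, over any field, a decomposition of a Lie algebra into a direct sum of two subspaces which are
subalgebras extends to such a decomposition of an associative algebra.
\end{cor}

\begin{remark}
The first case covers the free $\Bbbk[R]$-modules treated in \cite{GubPBW}.
The second case covers the doubles $\hat A$ of \cite{GK}. It thus recovers the known embeddings of
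pre-Lie and post-Lie algebras into dendriform di- and trialgebras.
\end{remark}

\begin{remark}
In the excluded case $\lambda=0$, $\mathrm{char}\,\Bbbk=p>0$, condition (2) fails for every $R\ne0$.
Indeed, $(R(x)+\eps x)^p=R(x)^p+\eps(\ad R(x))^{p-1}x$, so
$R(x)^p=R\big((\ad R(x))^{p-1}x\big)$ in $\URB(L)$, and the right-hand side comes from $L$.
\end{remark}

\section{Simple Lie algebras and classical $r$-matrices}

\begin{thm}\label{thm:Simple}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic zero.
If a Rota---Baxter operator on $L$ violates {\rm (N1)}, then $\URB(L)=0$.
\end{thm}

\begin{proof}
Assume the contrary. Since $L$ is simple, it embeds into $\URB(L)$.
The kernel $I$ of $U(L)\to\URB(L)$ contains a product $x_1\cdots x_m$ of eigenvectors of $R$
with eigenvalues different from $0$ and $-\lambda$.
The ideal $\gr I\subset S(L)^1$ is invariant under the adjoint group $G$.
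If $\xi\in L^*$ is a zero of $\gr I$, then $\prod_i\xi(sx_i)=0$ for all $s\in G$.
As $G$ is irreducible, $\xi$ vanishes on some orbit $Gx_i$. This orbit spans $L$, so $\xi=0$.
Hence $U(L)/I$ is finite-dimensional.

Put $x=x_1$, $R(x)=ax$, $g=1+a^{-1}\eps$. All elements $g^jx^j$ lie in the graph of the operator on $\URB(L)$.
If $g^j=1$ for some $j\ge1$, then $x^j=0$. Otherwise the nonzero powers of $x$ are eigenvectors of $R$
with distinct eigenvalues, and only finitely many of them fit into $U(L)/I$.
In both cases $x$ is nilpotent in $\URB(L)$, so $\ad x$ is nilpotent on $L$.
By the Jacobson---Morozov theorem, $x\in[x,L]$.

On the other hand, the Rota---Baxter identity with first argument $x$ reads
\[
(R-a)\circ\ad x\circ(R+a+\lambda)=-a(a+\lambda)\ad x .
\]
Iterating it, we get $[x,L]\subseteq\Img(R-a)^j$ for all $j$.
For $j=\dim L$ this image has zero intersection with $\Ker(R-a)$, a contradiction.
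\end{proof}

A diagonalizable operator always satisfies (N2). Therefore, Theorems \ref{thm:PBW} and~\ref{thm:Simple} imply

\begin{cor}
A simple Lie algebra as above with a diagonalizable Rota---Baxter operator is special if and only if
{\rm (N1)} holds.
\end{cor}

\begin{exmp}
The operators of classical $r$-matrices satisfy $R+R^*=-\lambda$, where $R^*$ is the adjoint
with respect to the Killing form. Together with $a$, such an operator has the eigenvalue $-a-\lambda$.
This pair violates (N1) unless $a\in\{0,-\lambda\}$.
So $\URB(L)=0$ as soon as $R$ has an eigenvalue other than $0$ and $-\lambda$.

For instance, let $L=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a triangular decomposition.
Put $R=-\lambda$ on $\mathfrak n_-$, $R=0$ on $\mathfrak n_+$, and let $R$ act on $\mathfrak h$
by any linear map. This is a Rota---Baxter operator of weight $\lambda$.
For $\lambda\ne0$, the choice $R|_{\mathfrak h}=-\lambda/2$ gives the standard $r$-matrix,
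and its envelope is zero. For $\lambda=0$, the envelope is zero whenever $R|_{\mathfrak h}$
has the eigenvalues $1$ and~$-1$.
\end{exmp}

\section{Undecidability of the embedding problem}

In this section, $\Bbbk=\mathbb Q$ and $\lambda\in\mathbb Q$ is arbitrary.
We encode the word problem for monoids into finite-dimensional Lie Rota---Baxter algebras.
The mechanism is as follows. A resonant pair of eigenvectors $z$, $z'$ gives a map $b\mapsto zbz'$
which commutes with $R$ on every envelope. We apply it to an element which comes from $U(L)$ but not from~$L$.
The value of $R$ on this element solves a linear equation, and the equation makes a prescribed element
of a finite-dimensional algebra invertible between two idempotents.

\subsection{Multiplication tables}

A {\em table\/} consists of finite sets $1\in P\subseteq Q$ and a map $P\times P\to Q$,
$(s,s')\mapsto ss'$, such that $1s=s1=s$ for $s\in P$.
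Let $N$ be the monoid generated by $Q$, with identity element $1$, subject to the products in the table.
The table is {\em realizable\/} if the map $Q\to N$ is injective.

Realizability is undecidable. This is an instance of a theorem of T.~Evans \cite{Evans};
we recall the argument. Take a finitely presented monoid with unsolvable word problem \cite{Post}
and two words. After adding generators, we may assume that the generating set $X$ contains $1$,
all relations have the form $xy=z$, and the two words are letters $a,b\in X$.
Then $a\ne b$ in the monoid if and only if there are a realizable table with $|Q|\le|X|^2$
and a map $X\to P$ which preserves $1$ and the relations and separates $a$ from $b$.
There are only finitely many tables and maps to examine.

Given a table, consider the finite-dimensional associative algebra
\[
\Phi=\begin{pmatrix}\Bbbk&\Bbbk P&\Bbbk Q\\0&\Bbbk&\Bbbk P\\0&0&\Bbbk\end{pmatrix}
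=\Phi_0\oplus\Phi_1 .
\]
Here $\Phi_0$ is the subalgebra of upper triangular matrices over $\Bbbk=\Bbbk1$,
and the ideal $\Phi_1$ is the kernel of the homomorphism $\Phi\to\Phi_0$ sending every $q\in Q$ to~$1$.
If the table is realizable, then $\Phi$ is a subalgebra of $M_3(\Bbbk N)$.
Put $u=e_{12}+e_{23}$ and $v=e_{21}+e_{32}$ in $M_3(\Bbbk)$.
Then $u$, $uv=e_{11}+e_{22}$, and $vu=e_{22}+e_{33}$ lie in $\Phi_0$, but $v$ does not.
The next lemma uses the idea of A.~Neeman, A.~Ranicki, and A.~Schofield \cite{NRS}.

\begin{lem}\label{lem:Localization}
Let $\theta:\Phi\to S$ be a homomorphism of associative algebras such that
$\theta(vu)\in S\theta(u)$ and $\theta(uv)\in\theta(u)S$.
If $q,q'\in Q$ are equal in $N$, then $\theta(qe_{13})=\theta(q'e_{13})$.
\end{lem}

\begin{proof}
Put $p_i=\theta(e_{ii})$ and $u_i=\theta(e_{i,i+1})$. Multiplying the hypotheses by these idempotents,
we get $p_{i+1}\in Su_i$ and $p_i\in u_iS$ for $i=1,2$.
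So there are $v_i\in p_{i+1}Sp_i$ with $u_iv_i=p_i$ and $v_iu_i=p_{i+1}$.
Define $f(q)=\theta(qe_{13})v_2v_1\in p_1Sp_1$. Then $f(1)=p_1$ and
\[
f(s)f(s')=\theta(se_{12})v_1\cdot u_1\theta(s'e_{23})v_2v_1=f(ss'),\quad s,s'\in P.
\]
Hence $f$ factors through $N$. It remains to note that $\theta(qe_{13})=f(q)u_1u_2$.
\end{proof}

\subsection{The Lie algebra of a table}

We need three ingredients, none of which depends on the table.

The first one is a commutative unital Rota---Baxter algebra $H$ of weight $\lambda$
with $R^2=-\lambda R$. It has orthogonal idempotents $\delta_1+\delta_2+\delta_3=1$,
a finite-dimensional subspace $V$, and an element $n\in V$ with the following properties:
\begin{itemize}
\item[(H1)] $\Delta=\mathrm{Span}\,\{\delta_1,\delta_2,\delta_3\}$ and $V$ are $R$-invariant, and $\Delta V\subseteq V$;
\item[(H2)] $\delta_3H=\Bbbk\delta_3$, \ $R(\delta_3)=R(n)=0$, \ $\delta_3n=0$, \ $\delta_3R(\delta_2n)\ne0$.
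\end{itemize}
For $\lambda\ne0$, take $H=V=\Bbbk^3$ and $n=\delta_1+\delta_2$.
Let $R$ be $-\lambda$ times the projection onto the subalgebra $\Bbbk(\delta_2+\delta_3)$
along the subalgebra $\Bbbk n+\Bbbk\delta_3$.
For $\lambda=0$, take $H=H'\times H'\times\Bbbk$ with $H'=\Bbbk[p,\xi]/(\xi^2)$, and put
\[
R(f_1+g_1\xi,\,f_2+g_2\xi,\,c)=(I,\,I,\,I(1)),\quad I=\int_0^p(g_2-g_1)\,dp,
\]
where $f_i,g_i\in\Bbbk[p]$. The Rota---Baxter identity follows from the Leibniz rule.
Here $n=(\xi,\xi,0)$, and $V$ is spanned by $\xi\delta_1$, $\xi\delta_2$, $p\delta_1$, $p\delta_2$, $\delta_3$.
In both cases the $\delta_i$ are the units of the three factors.

The second ingredient is a triple of block matrices in $M_8(M_3(\Bbbk))$:
\[
x=E_{12}+E_{78},\quad \nu=v(E_{23}+E_{67}),\quad \alpha=u(E_{34}+E_{56}).
\]
We have $x\alpha=\alpha x=0$, and every product of these matrices with a repeated letter is zero. Put
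\[
w=x\nu\alpha+\alpha\nu x=vuE_{14}+uvE_{58}.
\]
Then $[x,[\alpha,\nu]]=[\alpha,[x,\nu]]=-w$.
The matrices $x$, $\alpha$, $w$, and $[\alpha,\nu]=uvE_{57}-vuE_{24}$ lie in $M_8(\Phi_0)$.
We write $M_{48}(\Bbbk)=M_2(\Bbbk)\otimes M_8(M_3(\Bbbk))$ and denote by $e,h,f$ the
standard basis of $\sltwo\subset M_2(\Bbbk)$.

The third ingredient is the commutative algebra $M$ (without unit) with generators $z_1,\dots,z_5$ and relations
\[
z_iz_j=0\quad(i,j\le4),\qquad z_4z_5=0.
\]
Grade it by giving $z_1,\dots,z_5$ the degrees $1,-1,2,-2,2$, respectively. The component of degree $0$ is zero.
Fix $g\in\mathbb G\cap D$ of infinite order.
The sum of the spaces $g^jM^{(j)}$, where $M^{(j)}$ is the component of degree $j$, is a subalgebra of $M_D$.
It is the graph of a Rota---Baxter operator on $M$, and every $z_i$ is an eigenvector of this operator.
The rule
\[
\rho(z_1)=\rho(z_2)=\rho(z_3)=e\otimes1,\quad \rho(z_4)=e\otimes\alpha,\quad \rho(z_5)=1\otimes x
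\]
defines a homomorphism of algebras $\rho:M\to M_{48}(\Bbbk)$.

For a unital associative algebra $F$, consider the semidirect product
\[
B(F)=M\oplus(M_{48}(F)\otimes H),
\]
where $M$ acts on the first tensor factor from both sides via $\rho$.
Define $R$ as the operator of $M$ on the first summand and as $\mathrm{id}\otimes R$ on the second one.
Then $B(F)$ is an associative Rota---Baxter algebra. Indeed, for $m\in M$ and $b\in M_{48}(F)\otimes H$,
\[
R(R(m)b+mR(b)+\lambda mb)=R(m)R(b)+m(R^2+\lambda R)(b)=R(m)R(b),
\]
and the same holds for the opposite order of factors.

Let $\mathfrak g\subset B(\Bbbk)$ be the finite-dimensional space spanned by $z_1,\dots,z_5$ and
\begin{equation}\label{eq:Span}
\begin{gathered}
\sltwo\otimes\{1,\alpha\}\otimes\Delta,\qquad 1\otimes\{\nu,[x,\nu]\}\otimes n,\\
\sltwo\otimes\{[\alpha,\nu],w\}\otimes V,\qquad M_{16}(\Phi_0)\otimes\delta_3 .
\end{gathered}
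\end{equation}
Define a homomorphism $\chi:B(\Bbbk)\to M_{48}(\Bbbk)$ by $b\,(1\otimes\delta_3)=\chi(b)\otimes\delta_3$.
Since $\delta_3n=0$, we have $\chi(\mathfrak g)\subseteq M_{16}(\Phi_0)$.

\begin{lem}
The space $\mathfrak g$ is a Lie Rota---Baxter subalgebra of $B(\Bbbk)^{(-)}$.
\end{lem}

\begin{proof}
It is $R$-invariant by (H1) and (H2).
The last space in \eqref{eq:Span} is normalized by $\mathfrak g$, because $\chi(\mathfrak g)\subseteq M_{16}(\Phi_0)$.
The elements $z_i$ commute with each other.
All products within the second and third families vanish, since they contain $\nu$ twice.
Every remaining bracket is obtained by applying $\ad(a\otimes1)$, $\ad(a\otimes\alpha)$ with $a\in\sltwo$,
or $\ad(1\otimes x)$ to one of the first three families. In the first two cases the result may also be multiplied by some $\delta_i$.
Here $\ad(a\otimes1)$ preserves the first and third families and kills the second one.
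The map $\ad(a\otimes\alpha)$ preserves the first family, sends the second one into the third, and kills the third.
The map $\ad(1\otimes x)$ kills the first family and preserves the other two.
The first and third families are stable under multiplication by the $\delta_i$.
\end{proof}

The Lie algebra of a table is the semidirect product
\[
L=\mathfrak g\ltimes\big(M_{16}(\Phi_1)\otimes\delta_3\big),
\]
where $b\in\mathfrak g$ acts on the commutator algebra of $M_{16}(\Phi_1)$ by $\ad\chi(b)$.
Extend $R$ from $\mathfrak g$ to $L$ by zero on the second summand.
If one argument of the Rota---Baxter identity lies in this ideal, then both sides vanish.
So $L$ is a finite-dimensional Lie Rota---Baxter algebra of weight $\lambda$, computable from the table.
It contains the ideal $M_{16}(\Phi)\otimes\delta_3=M_2(\Bbbk)\otimes M_8(\Phi)\otimes\delta_3$.

\subsection{The reduction}

We will use a theorem of N.~Jacobson and C.~E.~Rickart \cite{JR}.
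If $\Phi$ is a unital algebra and $m\ge2$, then every Jordan homomorphism of $M_m(\Phi)$
into an associative algebra is the sum of a homomorphism and an antihomomorphism whose images annihilate each other.

\begin{prop}\label{prop:Reduction}
The algebra $L$ is special if and only if the table is realizable.
\end{prop}

\begin{proof}
If the table is realizable, then the inclusion $\Phi\subset M_3(\Bbbk N)$ gives a homomorphism
of Lie Rota---Baxter algebras $L\to B(\Bbbk N)^{(-)}$.
It is injective, because the entries of $\Phi_1$ lie in the augmentation ideal of $\Bbbk N$.

Conversely, let $L\subseteq B^{(-)}$ for an associative Rota---Baxter algebra $B$, with graph $\Gamma_B$.
We proceed in four steps.

{\em Step 1: resonances.}
We have $g^{\deg z_i}z_i\in\Gamma_B$ and $\Gamma_B\cap B=0$. Hence
\begin{equation}\label{eq:Zero}
z_1z_2=z_3z_4=z_4z_3=z_4z_5=z_5z_4=0
\end{equation}
in $B$. Also, $z_4\Gamma_Bz_5$ and $z_5\Gamma_Bz_4$ lie in $\Gamma_B$. So the map
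\[
E:B\to B,\quad E(b)=z_4bz_5+z_5bz_4=-[z_5,[z_4,b]],
\]
commutes with $R$.

{\em Step 2: idempotents.}
The subalgebras $\mathfrak s_i=\sltwo\otimes1\otimes\delta_i$, $i=1,2,3$, commute with each other.
Put $e_i=e\otimes1\otimes\delta_i$.
Both $z_1$ and $z_2$ differ from $e_1+e_2+e_3$ by elements that commute with all $\mathfrak s_i$.
Decomposing $z_1z_2=0$ into weight components, we find $e_ie_j=0$ for all $i,j$.
The quotient of $U(\sltwo)$ by the ideal generated by $e^2$ is $M_2(\Bbbk)$ (recall that $U$ has no unit).
So $\mathfrak s_i$ generates a copy of $M_2(\Bbbk)$ in $B$. Let $\pi_i$ be its unit.
These copies commute and $e_ie_j=0$, hence $\pi_i\pi_j=0$ for $i\ne j$.

Under the adjoint action of $\mathfrak s_i$, the Peirce components
$\pi_iB(1-\pi_i)$ and $(1-\pi_i)B\pi_i$ are sums of two-dimensional modules,
and $(1-\pi_i)B(1-\pi_i)$ is trivial.
By construction, $L$ is a sum of trivial and adjoint $\mathfrak s_i$-modules.
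Therefore, $\pi_i$ commutes with $L$, and all adjoint $\mathfrak s_i$-submodules of $L$ lie in $\pi_iB\pi_i$.
In particular,
\begin{equation}\label{eq:Cut}
\pi_i\,(e\otimes w\otimes y)=e\otimes w\otimes\delta_iy,\quad y\in V.
\end{equation}

Write $\pi_3B\pi_3=M_2(\Bbbk)\otimes S$, where $S$ is the centralizer of $\mathfrak s_3$ in this algebra.
By $\mathfrak s_3$-equivariance, there is a linear map $\varphi:M_8(\Phi)\to S$ such that
\[
a\otimes y\otimes\delta_3=a\otimes\varphi(y),\quad a\in\sltwo,\ y\in M_8(\Phi).
\]
It is injective, since $L\subseteq B$.
The identity $[h\otimes y,e\otimes y']=e\otimes(yy'+y'y)$ shows that $\varphi$ is a Jordan homomorphism.

{\em Step 3: the linear equation.}
Consider the element $b=\pi_2\,(1\otimes\nu\otimes n)\in B$. By \eqref{eq:Cut},
\[
E(b)=\pi_2\,(e\otimes w\otimes n)=e\otimes w\otimes\delta_2n\in L.
\]
Hence $t=R(b)$ satisfies $E(t)=e\otimes w\otimes R(\delta_2n)$.
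Multiply this by $\pi_3$ from both sides. By (H2) and \eqref{eq:Cut},
\begin{equation}\label{eq:Equation}
\pi_3(z_4tz_5+z_5tz_4)\pi_3=c\,e\otimes\varphi(w),\quad 0\ne c\in\Bbbk .
\end{equation}
The elements $z_3-e_3$ and $z_4-e\otimes\alpha\otimes\delta_3$ commute with $\mathfrak s_3$, so
\[
\pi_3z_3=e\otimes1+1\otimes\eta,\quad \pi_3z_4=e\otimes\varphi(\alpha)+1\otimes\zeta
\]
for some $\eta,\zeta\in S$. From $z_3z_4=z_4z_3=0$ in \eqref{eq:Zero} we get
$\zeta=-\eta\varphi(\alpha)=-\varphi(\alpha)\eta$.
Thus all entries of the matrix $\pi_3z_4\in M_2(S)$ lie in $S\varphi(\alpha)\cap\varphi(\alpha)S$.
Now \eqref{eq:Equation} yields
\begin{equation}\label{eq:Divisible}
\varphi(w)\in S\varphi(\alpha)+\varphi(\alpha)S.
\end{equation}

{\em Step 4: localization.}
Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is a homomorphism and $\varphi_2$ an antihomomorphism
as in the Jacobson---Rickart theorem. Put $\theta_j(y)=\varphi_j(yE_{11})$ for $y\in\Phi$.
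Multiply \eqref{eq:Divisible} by $\varphi_1(E_{11})$ on the left and by $\varphi_1(E_{41})$ on the right.
Since $E_{11}\alpha=0$ and $\alpha E_{41}=uE_{31}$, we obtain $\theta_1(vu)\in S\theta_1(u)$.
Next, multiply \eqref{eq:Divisible} by $\varphi_1(E_{15})$ on the left and by $\varphi_1(E_{81})$ on the right.
Since $\alpha E_{81}=0$ and $E_{15}\alpha=uE_{16}$, we obtain $\theta_1(uv)\in\theta_1(u)S$.
Condition \eqref{eq:Divisible} does not change when $S$ is replaced with $S^{\mathrm{op}}$,
so the same conclusions hold for the homomorphism $\theta_2:\Phi\to S^{\mathrm{op}}$.

Let $q,q'\in Q$ be equal in $N$. By Lemma~\ref{lem:Localization}, both $\theta_1$ and $\theta_2$ kill $(q-q')e_{13}$.
Hence $\varphi((q-q')e_{13}E_{11})=0$. As $\varphi$ is injective, $q=q'$, and the table is realizable.
\end{proof}

Since realizability of tables is undecidable, Proposition~\ref{prop:Reduction} implies

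\begin{thm}\label{thm:Undecidable}
Let $\lambda\in\mathbb Q$. There is no algorithm which, given the structure constants of a
finite-dimensional Lie algebra over $\mathbb Q$ and the matrix of a Rota---Baxter operator of weight $\lambda$ on it,
decides whether this algebra embeds into an associative Rota---Baxter algebra of weight~$\lambda$.
\end{thm}

\begin{cor}
Let $\lambda\in\mathbb Q$. Among finite-dimensional complex Lie Rota---Baxter algebras of weight $\lambda$,
the special ones cannot be defined by finitely many quasi-identities, or by any first-order sentence,
with rational coefficients.
\end{cor}

\begin{proof}
An algebra $L$ over $\mathbb Q$ is special if and only if $L\otimes\mathbb C$ is.
For a given $L$, the truth of such a sentence in $L\otimes\mathbb C$ is decidable,
because the first-order theory of the field $\mathbb C$ is decidable.
\end{proof}

\end{document}
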